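\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\ab}{\bar\alpha}
\newcommand{\ks}{\slashed{k}}
\newcommand{\ls}{\slashed{l}}
\allowdisplaybreaks
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A resummed two-loop evaluation of the leptoquark contribution to the muon magnetic moment}

\vskip 15pt
{\Large\bf Abstract}
\end{center}

\begin{quote}
We calculate the two-loop QCD correction to the chirally enhanced contribution of a scalar leptoquark to the muon magnetic moment, in closed form and for arbitrary quark and leptoquark masses. We then sum the leading and next-to-leading logarithms of the mass ratio to all orders in $\alpha_s$. For a 2~TeV leptoquark coupled to charm, the one-loop formula is ambiguous by a factor of two. The resummed result lies 10\% above the two-loop value and varies by less than 1\% with the low matching scale. The same expressions govern lepton electric dipole moments and $\mu\to e\gamma$.
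\end{quote}
\vskip 20pt

The completion of the Fermilab experiment~\cite{exp}, together with the adoption of lattice results in the Standard Model (SM) prediction~\cite{wp}, has turned the magnetic moment of the muon from a hint of new physics into a constraint on it. Scalar leptoquarks are among the particles most strongly affected. Chakraverty, Choudhury and Datta~\cite{ccd} showed that two species give a one-loop contribution enhanced by the top or charm mass (see also~\cite{early}). Since the particles in the loop are coloured and very different in mass, the QCD corrections can be large.

These corrections are known in part. Delle Rose, Marzo and Marzola~\cite{dmm} obtained the ${\cal O}(\alpha_s)$ term for equal masses, and the first two terms of its expansions for a large and a small mass ratio, without resummation. The leading logarithms have been treated in effective field theory~\cite{eft,dvjv}, with the charm loop in~\cite{eft} carrying an unknown nonperturbative factor of order unity. Recent phenomenological studies still rest on the one-loop functions~\cite{kssw,recent}. In this article we obtain the two-loop term for every mass ratio, and combine it with a resummation at next-to-leading logarithmic (NLL) order. To our knowledge, neither result has been given before.

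The coupling of a leptoquark $\phi$ of mass $M$ to the muon $\ell$ and to a quark, or conjugate quark, $q$ of mass $m$ is
\begin{equation}
{\cal L}=\bar q\,(\lambda_LP_L+\lambda_RP_R)\,\ell\,\phi+{\rm H.c.}
\end{equation}
A term proportional to $m$ requires both couplings, and hence one of the states of Table~\ref{tab:lq}. We study this term, to leading order in $m_\mu/M$ and in all interactions other than QCD. The terms in $|\lambda_{L,R}|^2$, which carry $m_\mu$ in place of $m$, will not be considered.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Leptoquark & $SU(3)_c\times SU(2)_L\times U(1)_Y$ & $q$ & $Q_q$\\
\hline\hline
$\Phi_1$ (or $R_2$) & $(3,2,7/3)$ & $u,c,t$ & $2/3$\\
$\Phi_3$ (or $S_1$) & $(\bar 3,1,2/3)$ & $u^c,c^c,t^c$ & $-2/3$\\
\hline
\end{tabular}
\end{center}
\caption{\em The leptoquarks that couple to both muon chiralities, labelled as in~\cite{ccd}, with $Q=T_3+Y/2$.}
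\label{tab:lq}
\end{table}

The measured anomaly and its SM value now differ by~\cite{exp,wp}
\begin{equation}
\delta a_\mu=a_\mu^{\rm exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11}.
\label{data}
\end{equation}
With $N_c=3$ and $Q_\ell=-1$, we write the leptoquark contribution as
\begin{equation}
a_\mu^{(\phi)}=\frac{N_c\,m_\mu\,{\rm Re}(\lambda_L\lambda_R^*)}{8\pi^2M^2}\,H,
\qquad H=m\,(Q_qG_q+Q_\ell G_\ell).
\label{defH}
\end{equation}
Unless another scale is shown, all parameters are $\overline{\rm MS}$ ones at $\mu=M$. Let $\ab=C_F\alpha_s/4\pi$ with $C_F=4/3$, and
\[
x=m^2/M^2,\quad y=1-x,\quad L=-\ln x,\quad
\Theta={\rm Li}_2(1-x),\quad \bar\Theta=\Theta+L^2/2 .
\]
Our first result is that, through two loops, $G_q=-A+\ab g_q$ and $G_\ell=B+\ab g_\ell$, where
\begin{align}
A&=\frac{L}{y^2}-\frac1y,\qquad B=\frac{1+x}{2y^2}-\frac{xL}{y^3},\nonumber\\
g_q&=\frac{9-7x}{y^2}-\frac{2L}{y^3}-\frac{(1+5x)L^2}{y^3},\label{gq}\\
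g_\ell&=\frac{(1+x)(29-20x)}{6y^3}+\frac{x(2-11x)L}{3y^4}
-\frac{x(18+12x+x^2)L^2}{3y^4}+\frac{2\Theta}{3y}.\label{gl}
\end{align}
The one-loop functions are related to those of~\cite{ccd} by $B=f_1$ and $A=f_1-f_2$.

To derive this, we work in Euclidean space with a constant background field~\cite{schwinger}, absorbing $e$ into $F_{\alpha\beta}$. For a particle of charge $Q$, the covariant momentum obeys
\[
[\Pi_\alpha,\Pi_\beta]=iQF_{\alpha\beta},\qquad
\slashed{\Pi}^2=\Pi^2+Q\Sigma,\qquad
\Sigma\equiv\tfrac i2\gamma_\alpha\gamma_\beta F_{\alpha\beta}.
\]
Every covariant kernel is a straight Wilson line times the Fourier transform of a function of $k$. To first order in $F$, which is all we need, a product of operators corresponds to
$f\star g=fg+\frac i2QF_{\alpha\beta}\,\partial_\alpha f\,\partial_\beta g$.
We set $M=1$ and $s=k^2$. The scalar and quark propagators are then
\begin{equation}
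D=\frac1{s+1},\qquad
S=(m-i\ks)P-\frac{Q_q}2\{\Sigma,m-i\ks\}P^2,\qquad P\equiv\frac1{s+x}.
\label{props}
\end{equation}
Our measure is $\int_k=\int d^dk/\pi^{d/2}$ with $d=4-2\epsilon$. In four dimensions it is $\int_0^\infty s\,ds$ times an angular average.

Integrating out the coloured fields adds $-\bar\ell(\lambda_R^*\lambda_LP_L+\lambda_L^*\lambda_RP_R)K\ell$ to the Lagrangian. Here $K$ is the part of the two-point function of $\phi^\dagger q$ that is even in Dirac matrices, so that $\gamma_5$ never enters a loop. The quark and scalar Wilson lines combine into that of the muon. At small muon momentum $p$,
\[
K=\frac{N_cm}{16\pi^2}\,(K_0+K_1p^2+K_2\Sigma+\dots).
\]
Now $p^2$ stands for $\slashed{\Pi}^2-Q_\ell\Sigma$, whose first term only renormalizes the muon mass and field. A term $\kappa\bar\ell\Sigma\ell$ in the Lagrangian shifts $a_\mu$ by $2m_\mu\kappa/Q_\ell$. This gives eq.~(\ref{defH}), with
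\begin{equation}
Q_qG_q+Q_\ell G_\ell=K_2-Q_\ell K_1 .
\end{equation}

If the even part of the quark propagator is $m(u-Q_q\Sigma v)$ and the scalar propagator is $f$, the loop made of the two yields
\begin{equation}
K_2=-Q_q\int_k vf,\qquad K_1=\frac18\int_k u\,\partial^2f=\frac18\int_k f\,\partial^2u .
\label{bubble}
\end{equation}
Define $I_{ab}=\int sP^aD^b\,ds$, and note that $\partial^2D=-8D^3$ and $\partial^2P=-8xP^3$. At one loop we recover $A=I_{21}$ and $B=I_{13}$. We shall also need $I_{12}=1/y-xL/y^2$, $I_{22}=-\partial_xI_{12}$, $I_{32}=-\frac12\partial_xI_{22}$ and $I_{23}=-\partial_xB$.

At two loops the gluon may (a) dress the quark, (b) dress the scalar, or (c) join the two. We use the Feynman gauge. As $K_{1,2}$ have no overall divergence, we may subtract the one-loop subgraphs in $\overline{\rm MS}$ and then set $d=4$. Put $z_x=\ln(1+s/x)$ and $z_1=\ln(1+s)$, and let $r=k-l$ be the gluon momentum.

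In case (a), $\delta S=-\ab\,S\star\Xi\star S$, where
\begin{align*}
\Xi&=\int_l\frac{\gamma_\nu S(l)\gamma_\nu}{r^2}
=i\ks\,\xi_1+m\,\xi_2+\tfrac i2Q_q\,\xi_3\{\Sigma,\ks\},\\
\xi_1&=L+1-x/s-(1-x^2/s^2)z_x,\\
\xi_2&=4L+6-4(1+x/s)z_x,\qquad \xi_3=2/s-2xz_x/s^2 .
\end{align*}
As an operator, $\Xi$ is $i\slashed{\Pi}\xi_1(\slashed{\Pi}^2)+m\xi_2(\slashed{\Pi}^2)$, which commutes with $S$, plus the remainder $Q_q[\frac i2(\xi_3-\xi_1')\{\Sigma,\ks\}-m\xi_2'\Sigma]$. Since $\ks\Sigma\ks$ averages to zero, the even part of $S\star\Xi\star S$ is $m[h+Q_q\Sigma(h'+P^2j)]$, with
\begin{align*}
h&=P^2[(x-s)\xi_2+2s\xi_1]=L(6xP^2-2P)+8xP^2-4P-2z_x(1/s-2P),\\
j&=s(\xi_3-\xi_1')-x\xi_2'=3+2x/s-2x(s+x)z_x/s^2 .
\end{align*}
In case (b) there is no term linear in $F$, because $F_{\alpha\beta}k_\alpha k_\beta=0$. Thus $\delta D=\ab\,\eta$, with
\[
\eta=D^2\int_l\frac{(k+l)^2D(l)}{r^2}=4D-7D^2-2z_1(2D-1/s).
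\]

We insert these corrections in eq.~(\ref{bubble}). Partial fractions and integration by parts reduce the radial integrals to rational ones and to
\[
\int(P-D)\{1,z_1,z_x\}\,ds=\{L,\Theta,\bar\Theta\},\qquad
\int(1/s-P)z_x\,ds=\pi^2/6 .
\]
The outcome is
\begin{align}
g_q^a&=\int(D^2h-sDP^2j)\,ds\nonumber\\
&=L(12B-2A)+16B-7A-\frac2y-\frac{2L}{y^2}+\frac{2(1+x)\bar\Theta}{y^2},\nonumber\\
g_\ell^a&=-\int sD^3h\,ds\nonumber\\
&=L(2B-6xI_{23})-8xI_{23}+4B-\frac{(1+x)A}{y}+\frac{4x(\bar\Theta-L)}{y^3},\nonumber\\
g_q^b&=-\int sP^2\eta\,ds=-4A+7I_{22}+\frac{2L}y-\frac{4(L-\Theta)}{y^2},\nonumber\\
g_\ell^b&=x\int sP^3\eta\,ds=4B-7xI_{32}+\frac{(1+x)I_{12}}y-\frac{4x(L-\Theta)}{y^3}.
\label{ab}
\end{align}

Diagram (c) contributes to $16\pi^2K/N_c$ the even part of
\[
\ab\int_{k,l}\frac1{r^2}\,\big[S(k)\star i\gamma_\nu S(l)\big]\,
\big[D(k-p)\star(k+l-2p)_\nu\star D(l-p)\big].
\]
The derivatives in $\star$ are taken at fixed $r$, and the second bracket carries the charge $Q_\ell-Q_q$. Write $V_\nu=\ks\gamma_\nu+\gamma_\nu\ls$ and $kFl=k_\alpha F_{\alpha\beta}l_\beta$. The even part of the first bracket is $mP_kP_l$ times
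\begin{align*}
V_\nu-Q_q\Big[&P_k\big(\tfrac12\{\Sigma,\ks\}\gamma_\nu+\Sigma\gamma_\nu\ls
+iF_{\alpha\beta}k_\alpha\gamma_\nu\gamma_\beta\big)\\
+{}&P_l\big(\ks\gamma_\nu\Sigma+\tfrac12\gamma_\nu\{\Sigma,\ls\}
+iF_{\alpha\beta}\gamma_\alpha\gamma_\nu l_\beta\big)-2i(kFl)P_kP_lV_\nu\Big].
\end{align*}
The second bracket at $p=0$ is $D_kD_l$ times
\[
(k+l)_\nu+2i(Q_\ell-Q_q)\big[F_{\nu\alpha}(kD_k-lD_l)_\alpha+(kFl)D_kD_l(k+l)_\nu\big].
\]
Averaging over the common orientation of $k$ and $l$ sends $k_\alpha l_\beta\to\delta_{\alpha\beta}\,k\cdot l/4$ and $i(kFl)\ks\ls\to\Delta\Sigma/6$, where $\Delta=k^2l^2-(k\cdot l)^2$. This determines $K_2$, while $K_1$ follows from expanding in $p$ at $F=0$:
\begin{align*}
\{K_2^c,\;K_1^c\}&=\ab\int_{k,l}P_kP_lD_kD_l\,\{-Q_qU+(Q_\ell-Q_q)Y,\;Z\},\\
r^2U&=(k+l)^2(P_k+P_l)-\tfrac23\Delta P_kP_l,\\
r^2Y&=-r\cdot(kD_k-lD_l)+\tfrac23\Delta D_kD_l,\\
r^2Z&=(k+l)^2(k\cdot l\,D_kD_l-D_k^2-D_l^2)-(k+l)\cdot(kD_k+lD_l).
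\end{align*}

Let $t=l^2$ and $\rho=\min(s,t)/\max(s,t)$. The averages over the remaining angle are
\[
\Big\langle\frac1{r^2}\Big\rangle=\frac1{\max(s,t)},\qquad
\Big\langle\frac{k\cdot l}{r^2}\Big\rangle=\frac\rho2,\qquad
\Big\langle\frac{(k\cdot l)^2}{r^2}\Big\rangle=\frac{(s+t)\rho}4 .
\]
With $w=sPD$, the only divergence is that of $\int w\,ds$. It comes from the vertex subgraph and multiplies the one-loop integrand, so we replace it by its $\overline{\rm MS}$ value $W=1-xL/y$. Then
\begin{align}
g_q^c&=-2AW-4N_1+2N_4+\tfrac16(3T_1-T_2)[wP]-\tfrac16(3T_1-T_2)[wD],\nonumber\\
g_\ell^c&=2BW+2N_2+4N_3-\tfrac16(3T_1+7T_2)[wD].
\label{c}
\end{align}
Here $T_n[f]=\iint f(s)f(t)\,\rho^{n-1}\min(s,t)\,ds\,dt$, while $N_{1,2,3}=\int w\{P,D,D^2\}R\,ds$ and $N_4=\int wD\tilde R\,ds$. In terms of $\delta=\ln[(s+x)/(s+1)]$, the inner integrals are
\begin{align*}
R&=\int w(t)\rho\,dt=1+\frac1y\Big[\frac{x^2z_x-z_1}s-s\delta\Big],\\
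\tilde R&=\int w(t)\Big\langle\frac{r\cdot k}{r^2}\Big\rangle dt
=-\frac1{2y}\Big[s\delta+y+2xz_x-2z_1+\frac{x^2z_x-z_1}s\Big],\\
T_1[wD]&=\int\Big(\frac Dy+\frac{x\delta}{y^2}\Big)^2ds,\qquad
T_2[wD]=-\frac2{y^2}\int s^3PD^2(\delta+yD)\,ds .
\end{align*}
Using $e^\delta$ as the variable, one finds $\int D\delta\,ds=-\Theta$, $\int P\delta\,ds=-\bar\Theta$ and $\int\delta^2ds=2y\Theta-xL^2$. It follows that
\begin{align*}
N_1&=-\frac1y+\frac{2\bar\Theta}{y^2}-\frac{L^2}{y^3},\qquad
N_2=\frac1y-\frac{2x\Theta}{y^2}+\frac{x^2L^2}{y^3},\\
N_3&=\frac2{y^2}-\frac{xL+(1+x)\Theta}{y^3}+\frac{x^2L^2}{y^4},\qquad
N_4=\frac{2\Theta-1}{2y}+\frac{x^2L^2}{2y^3},\\
T_1[wD]&=\frac{1-2x\Theta}{y^2}-\frac{x^3L^2}{y^4},\\
T_2[wD]&=\frac{5+2y-2(2+x)\Theta}{y^2}-\frac{4xL}{y^3}-\frac{x^3L^2}{y^4}.
\end{align*}
Exchanging the two masses gives $T_n[wP](x)=x^{-1}T_n[wD](1/x)$, where $\Theta(1/x)=-\bar\Theta(x)$. The $T$ terms in $g_q^c$ therefore add up to $1/y-xL^2/y^3$. Summing eqs.~(\ref{ab}) and (\ref{c}), we arrive at eqs.~(\ref{gq}) and (\ref{gl}).

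The known limits provide a check. At $x=1$ all poles cancel, leaving $g_q=-5/3$ and $g_\ell=5/6$. For small and large $x$,
\begin{align}
x\ll1:\quad g_q&\simeq 9-2L-L^2+x(11-6L-8L^2),\nonumber\\
g_\ell&\simeq\tfrac{29}6+\tfrac{\pi^2}9+x\big(\tfrac{46}3+\tfrac{\pi^2}9-6L^2\big);\label{small}\\
x\gg1:\quad g_q&\simeq-7/x+5(L^2-1)/x^2,\nonumber\\
g_\ell&\simeq\big(\tfrac{10}3+\tfrac{\pi^2}9\big)/x+\big(\tfrac{47}6+\tfrac{\pi^2}9-3L-5L^2\big)/x^2.\nonumber
\end{align}
The expansion coefficients of $(Q_qg_q-g_\ell)/64\pi^3$ reproduce all five two-loop coefficients of~\cite{dmm}, namely their eqs.~(17), (18), (21), (25) and (26) at $\mu=M$.

For a SM quark, $L$ is large and a fixed order in $\alpha_s$ may not suffice. We therefore turn to the resummation. At order $1/M^2$, the operator product expansion of $K$ contains colour singlets of dimension three. They must be odd under $q\to\gamma_5q$, $m\to-m$. The only antisymmetric tensors of this kind are $\bar q\sigma_{\alpha\beta}q$ and $mF_{\alpha\beta}$, and the only term with two powers of $p$ is $mp^2$. Define $\tau(\mu)$ by writing the two-$\gamma$ part of the local matrix $\langle q\bar q\rangle/N_c$ as $-Q_q\Sigma\,\tau/16\pi^2$. It measures the response of the $\overline{\rm MS}$ tensor current to the field. Up to power corrections,
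\begin{equation}
mG_q=-C_T\,\tau(M)-m\,C_D,\qquad G_\ell=C_\ell ,
\label{ope}
\end{equation}
where the coefficients are series in $\alpha_s(M)$ free of large logarithms. Graphs with the photon on a separate quark loop need three gluons and lie beyond our accuracy. As no Fierz rearrangement of the muon line is made, no evanescent operators arise.

The coefficient $C_T$ follows from massless external quarks at zero momentum. The scalar self-energy gives $\eta(0)=-1$, and each of the two vertices gives $W|_{x=0}=1$. The gluon joining the two quarks gives a simple pole times $\gamma_\alpha\gamma_\nu\Sigma\gamma_\nu\gamma_\alpha=(d-4)^2\Sigma$, and drops out. Hence $C_T=1+\ab$. This agrees with~\cite{acg}, once $M_{\rm pole}^2=M^2(1+7\ab)$ is used.

The bare $\tau$ is $m_0[\int_kP^2+\ab\,\tau_2]$, with $m_0$ the bare mass. To find $\tau_2$, we write the trace of $\sigma_{\alpha\beta}\,S\star\Xi\star S$ as that of $(S\star\sigma_{\alpha\beta}S)\,\Xi$ and use eq.~(\ref{props}), now in $d$ dimensions:
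\begin{align*}
\tau_2=\int_{k,l}\frac1{r^2}\Big\{&dP_k^2P_l
-P_k^3P_l\Big[2dm^2-2(d-4)k^2+\frac{4(d-2)^2}d\,k\cdot l\Big]\\
&-P_k^2P_l^2\Big[(d-4)m^2-\frac{(d-4)^2}d\,k^2-\frac{2(6-d)(d-2)}d\,k\cdot l\Big]\Big\}.
\end{align*}
The numerators cancel against propagators. In units of $m$, what remains are the standard integrals~\cite{smirnov}
\[
\int_kP^a=\frac{\Gamma(a-2+\epsilon)}{\Gamma(a)},\qquad
\int_{k,l}\frac{P_k^aP_l^b}{r^2}
=\frac{\Gamma(a-1+\epsilon)\,\Gamma(b-1+\epsilon)}{(1-\epsilon)(a+b-3+2\epsilon)\,\Gamma(a)\Gamma(b)} .
\]
They give $\tau_2=\Gamma(\epsilon)^2[1-\frac52\epsilon+\frac34\epsilon^2+\dots]$. We substitute $m_0=m(1-3\ab/\epsilon)$ and multiply by the renormalization factor $1+\ab/\epsilon$ of the tensor current. The remaining pole, $m[1/\epsilon+\ab(-1/\epsilon^2+7/(2\epsilon))]$, contains no logarithm and is removed by mixing with $mF_{\alpha\beta}$. With $a=\alpha_s(\mu)/4\pi$, $L_m=\ln(\mu^2/m^2)$ and all parameters taken at $\mu$,
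\begin{align}
\tau(\mu)&=m\big[L_m+\ab\,(L_m^2+L_m+\tfrac34)\big],\label{tau}\\
\frac{d\tau}{d\ln\mu^2}&=-\gamma_T\,\tau+m\big[1+\tfrac{28}3a+{\cal O}(a^2)\big],\label{rge}
\end{align}
where $\gamma_T$ is the anomalous dimension of the tensor current.\footnote{The two-loop mixing term should also be contained in the general renormalization group equations of~\cite{ns}. We have not made that comparison, and claim no priority for this coefficient.} Inserted in eq.~(\ref{ope}), eq.~(\ref{tau}) reproduces both leading-power logarithms of eq.~(\ref{small}), which is an independent check. The constants in eq.~(\ref{small}) then fix $C_D=-1-\frac{39}4\ab$ and $C_\ell=\frac12+(\frac{29}6+\frac{\pi^2}9)\ab$.

To integrate eq.~(\ref{rge}), we use $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3$ and $d\ln m/d\ln\mu^2=-\gamma_m$. Writing $\gamma_i=\gamma_{i0}a+\gamma_{i1}a^2$, one has for $n_f$ flavours~\cite{adm}
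\begin{align*}
\beta_0&=11-\tfrac23n_f,&\gamma_{m0}&=4,&\gamma_{T0}&=\tfrac43,\\
\beta_1&=102-\tfrac{38}3n_f,&\gamma_{m1}&=\tfrac{202}3-\tfrac{20}9n_f,&\gamma_{T1}&=\tfrac{362}9-\tfrac{52}{27}n_f .
\end{align*}
Let $E(\mu)$ obey $d\ln E/d\ln\mu^2=\gamma_T$ and $E(M)=1$. With $J_i=\gamma_{i1}/\beta_0-\gamma_{i0}\beta_1/\beta_0^2$, we have $m\propto a^{\gamma_{m0}/\beta_0}e^{J_ma}$ and $E\propto a^{-\gamma_{T0}/\beta_0}e^{-J_Ta}$. Further, let $c_n=\gamma_{mn}-\gamma_{Tn}$ and
\[
\Omega(a)=\frac1{(\beta_0-c_0)\,a}+\frac1{c_0}\Big[\frac{\beta_1-c_1}{\beta_0-c_0}-\frac{28}3\Big].
\]
Differentiation shows that $d(mE\Omega)/d\ln\mu^2=mE[1+\frac{28}3a+{\cal O}(a^2)]$, which by eq.~(\ref{rge}) is also $d(E\tau)/d\ln\mu^2$. We thus obtain our second result,
\begin{align}
H&=-Q_q\Big[(1+\ab)\,\tau(M)-m\Big(1+\frac{39}4\ab\Big)\Big]
-m\Big[\frac12+\Big(\frac{29}6+\frac{\pi^2}9\Big)\ab\Big]+\delta H,\nonumber\\
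\tau(M)&=E(\mu_0)\,\tau(\mu_0)+\sum\Big[m(\mu)E(\mu)\,\Omega(a(\mu))\Big]_{\rm lower}^{\rm upper}.
\label{nll}
\end{align}
The sum runs over the intervals of fixed $n_f$ between $\mu_0$ and $M$. At this order $a$, $m$ and $\tau$ are continuous at the quark thresholds. For a heavy quark, $\tau(\mu_0)$ is given by eq.~(\ref{tau}) at $\mu_0\sim m$. The power correction $\delta H$ is the two-loop $H$ minus its leading term for $x\to0$. Eq.~(\ref{nll}) contains all leading-power terms of order $\alpha_s^nL^{n+1}$ and $\alpha_s^nL^n$, together with the entire ${\cal O}(\alpha_s)$ correction.

As an illustration we take $M=2$~TeV, which is above the search limits compiled in~\cite{kssw}. Our inputs are $\alpha_s(M_Z)=0.118$, $m_t(m_t)=163$~GeV, $m_b(m_b)=4.18$~GeV and $m_c(3~{\rm GeV})=0.99$~GeV. Two-loop running gives
\[
\begin{array}{c|ccccc}
\mu&2~{\rm GeV}&3~{\rm GeV}&m_b&m_t&M\\ \hline
1/a&42.37&50.04&56.21&115.81&151.89\\
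E&0.760&0.788&0.808&0.943&1\\
m_c/{\rm GeV}&1.088&0.990&0.928&0.610&0.516
\end{array}
\]
Table~\ref{tab:res} follows by substitution in the formulae above.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{One loop, with}&Two&Resummed,&Range of\\
&$m(m)$&$m(M)$&loops&eq.~(\ref{nll})&${\rm Re}(\lambda_L\lambda_R^*)$\\
\hline\hline
$\Phi_1$, top&$-520$&$-471$&$-502$&$-506$&$(-0.0032,\,0.0017)$\\
$\Phi_3$, top&$365$&$338$&$357$&$360$&$(-0.0024,\,0.0045)$\\
$\Phi_1$, charm&$-12.3$&$-5.60$&$-6.52$&$-7.14$&$(-0.23,\,0.12)$\\
$\Phi_3$, charm&$11.0$&$5.08$&$5.95$&$6.57$&$(-0.13,\,0.25)$\\
\hline
\end{tabular}
\end{center}
\caption{\em Values of $H$ in GeV for $M=2$~TeV, with $m_c(m_c)=1.27$~GeV in the first column. The last column is the range allowed at $2\sigma$ by eq.~(\ref{data}), using the resummed $H$ and QCD corrections only.}
\label{tab:res}
\end{table}

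Consider first the top quark, for which $\mu_0=m_t$, $m_t(M)=138.0$~GeV and $\tau(M)=784.5$~GeV. At one loop, the two natural choices of the quark mass differ by 8 to 10\%. The two-loop term resolves this ambiguity, and resummation adds only about 1\%. The QCD series is thus well under control.

The ranges in Table~\ref{tab:res} are not a complete analysis of the model. We have omitted QED, electroweak and Yukawa corrections, which are known at leading logarithmic order~\cite{eft} and should be added in a fit. The universal QED factor $1-(4\alpha/\pi)\ln(M/m_\mu)$ used in~\cite{kssw} alone lowers $|H|$ by 9\%. The couplings are also restricted by $Z$ and Higgs decays for the top~\cite{zh}, and by kaon decays and dimuon production for the charm~\cite{ksy}.

Let us now turn to the charm quark, where resummation matters most. Starting from $\mu_0=3$~GeV, the boundary term and the three intervals give
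\[
\tau(M)=(1.894+0.604+5.325+2.929)~{\rm GeV}=10.75~{\rm GeV}.
\]
The resulting $|H|$ is about 40\% below the one-loop value with $m_c(m_c)$, nearly 30\% above that with $m_c(M)$, and 10\% above the two-loop value. Choosing $\mu_0=1.27$~GeV or $\mu_0=m_b$ lowers $\tau(M)$ by 0.4\% or 0.1\% respectively. This indicates, though it does not bound, the size of the next order.

One may ask whether perturbation theory applies to the charm loop at all. In the heavy-quark expansion, the first nonperturbative correction to $\tau$ comes from the gluon condensate (compare~\cite{bijnens}). For a constant field with components $b_1$ and $b_2$ in the 12 and 34 planes, the proper-time propagator~\cite{schwinger} replaces $Q_q\Sigma\,\tau$ by
\[
m\int\frac{dT}T\,e^{-m^2T}\big[i\gamma_1\gamma_2\,b_1\,Tb_2\coth Tb_2
+i\gamma_3\gamma_4\,b_2\,Tb_1\coth Tb_1\big].
\]
The cubic term in the bracket is $\frac13T^2b_1b_2(i\gamma_1\gamma_2b_2+i\gamma_3\gamma_4b_1)$. We take the field to be $Q_qF+g_sG$ and keep the order $FG^2$, at which colour commutators play no role. The Lorentz and colour averages supply factors $1/12$ and $1/6$, so that the term becomes $Q_q\Sigma\,T^2g_s^2\langle G^2\rangle/216$. Hence
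\begin{equation}
\delta\tau=\frac{\pi^2}{54\,m^3}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle\simeq1~{\rm MeV}
\end{equation}
for the conventional condensate of $0.012~{\rm GeV}^4$~\cite{svz}. This is one part in $10^4$ of $\tau(M)$. The leading power correction therefore gives no reason to assign the charm loop an uncertainty of order unity.

Eq.~(\ref{nll}) covers the up quark too, although $\tau(\mu_0)$ is then nonperturbative, as was pointed out in~\cite{djms,eft}. Up to terms of order $m_u$, it equals $-(4\pi^2/3)f_\gamma^\perp$, where $f_\gamma^\perp(2~{\rm GeV})\simeq-45$~MeV is the tensor coefficient determined on the lattice~\cite{bep}. With $m_u(2~{\rm GeV})=2.2$~MeV, we find $|H|\simeq0.32$~GeV for either leptoquark. The one-loop formula with $m_u(M)$ would give only 0.02~GeV.

To summarize, we have obtained the ${\cal O}(\alpha_s)$ correction to the chirally enhanced leptoquark contribution to $a_\mu$ with its full mass dependence, and have resummed the QCD logarithms at NLL order. The resummation is a small effect for the top quark but is needed for the charm. Since $H$ multiplies the whole dipole operator, it applies unchanged to electric dipole moments, through ${\rm Im}(\lambda_L\lambda_R^*)$, and to $\mu\to e\gamma$, through couplings to different leptons. The natural next step is to bring the electroweak and Yukawa corrections to the same order.

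\begin{thebibliography}{99}
\bibitem{exp} Muon $g-2$ Collaboration, D.~P.~Aguillard {\em et al.}, arXiv:2506.03069; arXiv:2606.17323.
\bibitem{wp} R.~Aliberti {\em et al.}, arXiv:2505.21476.
\bibitem{ccd} D.~Chakraverty, D.~Choudhury and A.~Datta, hep-ph/0102180.
\bibitem{early} A.~Djouadi, T.~K\"ohler, M.~Spira and J.~Tutas, Z.~Phys. {\bf C46} (1990) 679; K.~Cheung, Phys. Rev. {\bf D64} (2001) 033001.
\bibitem{dmm} L.~Delle Rose, C.~Marzo and L.~Marzola, arXiv:2005.12389.
\bibitem{eft} J.~Aebischer, W.~Dekens, E.~E.~Jenkins, A.~V.~Manohar, D.~Sengupta and P.~Stoffer, arXiv:2102.08954.
\bibitem{dvjv} W.~Dekens, J.~de Vries, M.~Jung and K.~K.~Vos, arXiv:1809.09114.
\bibitem{kssw} U.~Khasianevich, D.~St\"ockinger, H.~St\"ockinger-Kim and J.~W\"unsche, arXiv:2305.05016.
\bibitem{recent} G.~Hern\'andez-Tom\'e {\em et al.}, arXiv:2603.17350; D.~T.~Binh {\em et al.}, arXiv:2604.12755.
\bibitem{schwinger} J.~Schwinger, Phys. Rev. {\bf 82} (1951) 664.
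\bibitem{acg} J.~Aebischer, A.~Crivellin and C.~Greub, arXiv:1811.08907, eq.~(28).
\bibitem{smirnov} V.~A.~Smirnov, {\em Analytic Tools for Feynman Integrals} (Springer, 2012).
\bibitem{ns} L.~Naterop and P.~Stoffer, arXiv:2507.08926.
\bibitem{adm} R.~Tarrach, Nucl. Phys. {\bf B183} (1981) 384; D.~J.~Broadhurst and A.~G.~Grozin, Phys. Rev. {\bf D52} (1995) 4082; J.~A.~Gracey, Phys. Lett. {\bf B488} (2000) 175.
\bibitem{zh} E.~Coluccio Leskow, G.~D'Ambrosio, A.~Crivellin and D.~M\"uller, arXiv:1612.06858; A.~Crivellin, D.~M\"uller and F.~Saturnino, arXiv:2008.02643.
\bibitem{ksy} K.~Kowalska, E.~M.~Sessolo and Y.~Yamamoto, arXiv:1812.06851.
\bibitem{bijnens} J.~Bijnens, N.~Hermansson-Truedsson, L.~Laub and A.~Rodr\'{\i}guez-S\'anchez, arXiv:2008.13487.
\bibitem{svz} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. {\bf B147} (1979) 385, 448.
\bibitem{djms} W.~Dekens, E.~E.~Jenkins, A.~V.~Manohar and P.~Stoffer, arXiv:1810.05675.
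\bibitem{bep} G.~S.~Bali, G.~Endr\H{o}di and S.~Piemonte, arXiv:2004.08778.
\end{thebibliography}

\end{document}
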